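# Sharp time horizons and fixation thresholds for selection at two scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Mattingly proved that a nested Moran model with $m$ groups of size $n$ converges to a nonlocal PDE on fixed time intervals. They also proved that the PDE converges to a Beta law when the initial law has a power tail of exponent $\alpha<\lambda$ at full cooperation. We find exactly how long the approximation lasts and what replaces it. The horizon valid for all initial data is $\log\min(m^{1/\lambda},n)$. The Beta phase lasts for time $\log\min(m^{1/\alpha},n)+O(1)$, and we identify the limiting process, random in general, by which it decays. The probability that cooperation fixes jumps from $0$ to $1$ at $m\asymp n^\alpha$, whatever the strength of group selection, and we find its limit in the critical window. We also determine the exact domains of attraction for the PDE.

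## 1. The model and previous results

We use the model of [1, 2] with fixed parameters $s,r,w>0$. Individuals of type G are called *cooperators*, and those of type I *defectors*. Our time $t$ is time $t/s$ of the original chain. Put
$$a=\frac1s,\qquad q=\frac1{1+s},\qquad \lambda=\frac{wr}{s},\qquad b=\frac{w(1+r)}s .$$

Let $K_i\in\{0,\dots,n\}$ be the number of defectors in group $i\le m$. We identify $k$ with the defector fraction $y=k/n$. The variable used in [2] is $x=1-y$. Each $K_i$ moves with generator
$$L=(1-k/n)\mathcal L,\qquad \mathcal Lf(k)=k\big[(1+a)(f(k+1)-f(k))+a(f(k-1)-f(k))\big].$$
In addition, for each ordered pair $(i,j)$, group $j$ becomes a copy of group $i$ at rate $(b-\lambda K_i/n)/m$.

Let $\eta_t=m^{-1}\sum_i\delta_{K_i(t)/n}$. This chain is eventually absorbed at $\delta_C:=\delta_{y=0}$ or at $\delta_D:=\delta_{y=1}$. Let $P_{\rm fix}$ be the probability of absorption at $\delta_C$.

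The limit equation of [2] is
$$\tfrac{d}{dt}\mu_t(f)=\mu_t(xyf')-\lambda[\mu_t(yf)-\mu_t(y)\mu_t(f)].\tag{1}$$
Set
$$g_t(y)=1+y(e^t-1),\qquad \phi_t(y)=ye^t/g_t(y),\qquad Q_tf=g_t^{-\lambda}\,f\circ\phi_t .$$
By [2, Lemma 5], the solution of (1) is
$$\mu_t(f)=\Phi_t\mu_0(f):=\frac{\mu_0(Q_tf)}{Z(t)},\qquad Z(t)=\mu_0(Q_t1)=e^{-\lambda\int_0^t\mu_v(y)\,dv}.$$
We write $F(y)=\mu_0[0,y]$. For $0<\alpha<\lambda$, let $\mathsf B_\alpha$ be the law with density proportional to $y^{\alpha-1}(1-y)^{\lambda-\alpha-1}$. Let $d$ be the Wasserstein-1 distance. Throughout, $n\to\infty$, possibly along a subsequence, and $m=m(n)\to\infty$.

**Previous results.**

* Luo and Mattingly [2, Theorem 1] proved that $\eta\to\mu$ on fixed time intervals. Their Theorem 3 shows that if $F(y)\sim Cy^\alpha$, then $\mu_t\to\mathsf B_\alpha$ for $\alpha<\lambda$ and $\mu_t\to\delta_D$ for $\alpha\ge\lambda$. They predicted, without proof or time scale, that the finite system stays near $\mathsf B_\alpha$ for a long time.
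* Cooney [3] and Cooney and Mori [4] extended the PDE analysis to frequency-dependent rates. The paper [4] proves convergence for power tails, gives extinction and persistence criteria in terms of upper and lower tail exponents, and shows that convergence to a density requires a well-defined exponent.
* For Moran models with a given mutation generator, Cloez and Corujo [5] prove an error bound $C\sqrt{1+T}\,e^{C'T}/\sqrt m$. It is informative up to a small multiple of $\log m$. Their uniform-in-time bound requires a globally attracting equilibrium, which the present model does not have.
* Velleret [6] analysed an infinite-population limit that retains within-group diffusion. He points out that its relevance to the finite system depends on whether purely cooperative groups actually appear among the $m$ groups. Fixation in related two-level models is studied in [7, 8].

To my knowledge, the sharp horizons, the decay of the Beta phase and the fixation thresholds below are new. We treat the rates of [2] in its first scaling. We do not treat the general rates of [4] or the Fleming–Viot scaling.

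Two ingredients of the proofs are borrowed. One is the unnormalised Feynman–Kac martingale of Del Moral and Miclo [9]. The other is the approximation of a rare subpopulation by a branching process whose martingale limit determines its later size; see [10, 11].

## 2. Results

**Theorem 1 (optimal universal horizon).** Let $t_n\ge0$. The convergence
$$\mathbb E\sup_{t\le t_n}d\big(\eta_t,\Phi_t(\mathbb E\eta_0)\big)\to0$$
holds uniformly over all initial laws with independent $K_1(0),\dots,K_m(0)$ if and only if $e^{t_n}=o(\min(m^{1/\lambda},n))$.

Deterministic initial configurations are included.

We write $F\in RV_\alpha$ if $F>0$ on $(0,1]$ and $F(zy)/F(y)\to z^\alpha$ as $y\downarrow0$, for every $z>0$.

**Theorem 2 (exact domains of attraction).** The only possible limits of $\mu_t$ as $t\to\infty$ are $\delta_C$, $\delta_D$ and the laws $\mathsf B_\alpha$. Moreover:

* $\mu_t\to\delta_C$ if and only if $F\in RV_0$.
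* For $0<\alpha<\lambda$, $\mu_t\to\mathsf B_\alpha$ if and only if $F\in RV_\alpha$.
* $\mu_t\to\delta_D$ if and only if $\varepsilon\mapsto\int(\varepsilon+y)^{-\lambda}\mu_0(dy)$ is in $RV_0$. This holds whenever $F\in RV_\alpha$ with $\alpha\ge\lambda$.

Our main results use the following hypothesis. By Theorem 2, it allows every $\mu_0$ that is attracted to a Beta law.

**Assumption (A).** $F\in RV_\alpha$ with $0<\alpha<\infty$. The $K_i(0)$ are independent copies of a variable $K$, and the law $p_n$ of $K/n$ satisfies:

1. $p_n\to\mu_0$ weakly;
2. $p_n[0,y_n]/F(y_n)\to1$ whenever $y_n\to0$ and $ny_n\to\infty$;
3. $\mathbb P(K=k)/F(1/n)\to\pi_k\in[0,\infty)$ for each $k\ge0$.

Finally, $mF(1/n)\to c\in[0,\infty]$.

Conditions 1–3 hold for $K=\lceil nY\rceil$ and for $K=\lfloor nY\rfloor$, where $Y\sim\mu_0$. They also hold for the discretised Beta law of [2], with $\pi_0=0$ and $\pi_k=\alpha k^{\alpha-1}$ for $k\ge1$.

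Define
$$\varepsilon=\begin{cases}\inf\{y:F(y)\ge1/m\},&c=0,\\ 1/n,&c>0,\end{cases}\qquad T=\log\frac1\varepsilon,\qquad \psi_f(z)=(1+z)^{-\lambda}f\Big(\frac z{1+z}\Big).$$

**The limit objects.** Let $N$ be the linear birth–death process with generator $\mathcal L$. When $N(0)=k$, put $\zeta_k=\lim_{t\to\infty}e^{-t}N(t)$.

A *family* is a branching process started from one particle, in which particles split in two at rate $b$ and die at rate $b-\lambda\mu_t(y)$. If $\mathcal N_t$ is its size, put $W=\lim_t Z(t)\mathcal N_t$. Give the ancestor type $k$, and let the inherited types $\kappa_i(t)$ move independently with generator $\mathcal L$. Define the random measure
$$\Xi_k=\lim_{t\to\infty}X_t,\qquad X_t(\psi)=Z(t)\sum_i\psi^{t}(\kappa_i(t)),\qquad \psi^t(j)=\mathbb E\,\psi(e^{-t}\zeta_j).$$
These limits are justified in Section 6. Now define a measure $\Xi$ on $[0,\infty)$ as follows.

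* If $c=0$, then $\Xi=\sum_jW_j\delta_{z_j}$. Here $(z_j)$ is a Poisson process of intensity $\alpha z^{\alpha-1}dz$, and the $W_j$ are independent copies of $W$.
* If $0<c<\infty$, then $\Xi$ is the sum, independently over $k\ge0$, of a Poisson$(c\pi_k)$ number of independent copies of $\Xi_k$.
* If $c=\infty$, then $\Xi=\sum_k\pi_k\operatorname{Law}(\zeta_k)$.

**Theorem 3 (lifetime and decay of the Beta phase).** Assume (A) with $\alpha<\lambda$.

(a) $\sup_{t\le t_n}d(\eta_t,\mu_t)\to0$ in probability if and only if $T-t_n\to\infty$.

(b) On every compact interval of $u\in\mathbb R$, the process $(\eta_{T+u})_u$ converges in law to the continuous process
$$\xi_u(f)=\frac{\int\psi_f(e^uz)\,\Xi(dz)}{\int\psi_1(e^uz)\,\Xi(dz)}.$$

(c) Almost surely, as $u\to\infty$, $\xi_u\to\delta_C$ if $\Xi\{0\}>0$, and $\xi_u\to\delta_D$ otherwise.

Thus for $c=0$ the Beta density breaks into random atoms, which drift to full defection. For $c=\infty$ it passes deterministically to full cooperation.

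**Corollary.** Start the groups independently from the discretised law $\mathsf B_\alpha$. Fix $0<\delta<\min(d(\mathsf B_\alpha,\delta_C),d(\mathsf B_\alpha,\delta_D))$. Then, however $m,n\to\infty$,
$$\inf\{t:d(\eta_t,\mathsf B_\alpha)>\delta\}=\log\min(m^{1/\alpha},n)+O_{\mathbb P}(1).$$

This proves the quasi-invariance predicted in [2], and gives the lifetime up to a tight error.

**Theorem 4 (fixation).** Assume (A), with any $\alpha,\lambda>0$. Then $\Theta:=\sum_k\pi_k\,\mathbb P(\Xi_k\{0\}>0)$ lies in $(0,\infty)$, and
$$P_{\rm fix}\to1-e^{-c\Theta}\qquad(0\le c\le\infty).$$
If $\alpha>\lambda$, then $\sup_{t\ge0}d(\eta_t,\mu_t)\to0$ in probability if and only if $c=0$.

For $F(y)\sim Cy^\alpha$, the final outcome is therefore decided by $m/n^\alpha$, and not by the PDE threshold $\lambda=\alpha$.

When there are no nearly cooperative groups initially, the threshold is exponential in $n$.

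**Theorem 5.** Let $K_i(0)=\lceil nY_i\rceil$, where the $Y_i$ are independent with law $\mu_0$ and $y_*=\min\operatorname{supp}\mu_0\in(0,1)$. Then $P_{\rm fix}\to0$ if $\limsup n^{-1}\log m<y_*\log(1+s)$, and $P_{\rm fix}\to1$ if $\liminf n^{-1}\log m>y_*\log(1+s)$.

In the proofs, $C$ denotes constants independent of $m$ and $n$.

## 3. One group

Let $y_t$ be the defector fraction of a single chain with generator $L$, and put
$$Q^n_tf(k/n)=\mathbb E_k\big[f(y_t)e^{-\lambda\int_0^ty_v\,dv}\big].$$

We use the following standard facts about $N$ [12, Chapter III]. The process $\zeta(v)=e^{-v}N(v)$ is a martingale with mean $k$ and variance at most $(1+2a)k$. Its limit $\zeta_k$ is a sum of $k$ independent copies of $\zeta_1$. The event $\{\zeta_k=0\}$ coincides almost surely with extinction and has probability $q^k$.

**Lemma 1.** Let $f$ be continuous on $[0,1]$.

(i) There is $c_0>0$ such that $\mathbb P_k(\inf_v\zeta(v)<k/2)\le e^{-c_0k}$ and
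$$Q^n_t1(k/n)\le2^\lambda g_t(k/n)^{-\lambda}+e^{-c_0k}.$$

(ii) If $e^{t_n}=o(n)$, then $Q^n_tf(k/n)=Q_tf(k/n)+o(Q_t1(k/n))$, uniformly in $0\le k\le n$ and $t\le t_n$.

(iii) Fix $k$. For $u\in\mathbb R$, $Q^n_{\log n+u}f(k/n)\to\mathbb E\psi_f(e^u\zeta_k)$. If $t_n-\log n\to\infty$, then $Q^n_{t_n}1_{\{0\}}(k/n)\to q^k$ and $Q^n_{t_n}1_{(0,1]}(k/n)\to0$.

*Proof.* Realise the chain as $ny_t=N(A(t))$, where $A'=1-N(A)/n$ and $A(0)=0$. Put $G_t=\exp\int_0^ty_v\,dv=e^{t-A(t)}$. Since $G_t'=y_tG_t=e^t\zeta(A(t))/n$, we have the exact formulas
$$G_t=1+\frac1n\int_0^te^v\zeta(A(v))\,dv,\qquad y_t=\frac{e^t\zeta(A(t))}{nG_t},\qquad Q_t^nf=\mathbb E[f(y_t)G_t^{-\lambda}].\tag2$$

(i) For $\theta>0$, the process $e^{-\theta\zeta(v)}$ is a bounded submartingale, and $\mathbb Ee^{-\theta\zeta_1}\le e^{-\theta+(1+a)\theta^2}$. Doob's inequality with $\theta=1/(4(1+a))$ gives the first bound. Outside the exceptional event, (2) gives $G_t\ge g_t(k/n)/2$. Since always $G_t\ge1$, the second bound follows.

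(ii) It suffices to consider sequences $(k,t)$ along which $k$ is constant or tends to infinity. If $k$ is constant, then $G_t,g_t\to1$ and $y_t,\phi_t\to0$, by (2).

If $k\to\infty$, Doob's inequality gives $\sup_v|\zeta(v)/k-1|\to0$ in probability. By (2), $G_t/g_t\to1$ and $y_t-\phi_t\to0$ in probability. Outside the exceptional event of (i) we have $(g_t/G_t)^\lambda\le2^\lambda$. That event contributes at most $(1+k)^\lambda e^{-c_0k}\to0$ to $\mathbb E(g_t/G_t)^\lambda$. This proves (ii).

(iii) Almost surely, $G_v\to1$ for fixed $v$, so $A(v)\to v$. Since $A$ is nondecreasing and $\zeta(v)\to\zeta_k$, formula (2) at $t=\log n+u$ gives
$$G_t\to1+e^u\zeta_k,\qquad y_t\to e^u\zeta_k/(1+e^u\zeta_k).$$
Now let $t_n-\log n\to\infty$. On survival of $N$ we have $G_{t_n}\to\infty$. On extinction we have $G_{t_n}\to1$, and $y_{t_n}=0$ for large $n$. Bounded convergence gives all three limits. ∎

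## 4. Fluctuations, and the proof of Theorem 1

From the jump rates, the drift of $\eta_t(f)$ is
$$\eta_t(Lf)-\lambda\eta_t(yf)+\lambda\eta_t(y)\eta_t(f)=\eta_t(Lf)+\lambda\eta_t(xf)-\lambda\eta_t(x)\eta_t(f).\tag3$$
Define
$$\hat Z_t=e^{-\lambda\int_0^t\eta_v(y)\,dv},\qquad\gamma_t=\hat Z_t\eta_t .$$
Then $\gamma_t(f)$ has drift $\gamma_t((L-\lambda y)f)$. Hence, for fixed $S$,
$$M_t=\gamma_t(Q^n_{S-t}f),\qquad0\le t\le S,$$
is a martingale. These statements remain true if groups carry inherited marks and $f$ also depends on the mark.

Write $p=\mathbb E\eta_0$ and
$$\bar M=\mathbb EM_t=p(Q_S^nf),\qquad Z_n(t)=\mathbb E\hat Z_t=p(Q^n_t1),\qquad \Lambda(R,S)=Z_n(R)+2b\int_R^SZ_n(t)\,dt .$$

**Lemma 2.** Let $0\le f\le1$, $0\le R\le S$ and $\delta>0$. Then
$$\mathbb P\Big(\sup_{R\le t\le S}|M_t-M_R|\ge\delta\Big)\le\frac3\delta\sqrt{\frac{\Lambda(R,S)\bar M}m}.\tag4$$
If the groups are initially independent, then also
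$$\mathbb P\Big(\sup_{t\le S}|M_t-\bar M|\ge\delta\Big)\le\frac8\delta\sqrt{\frac{\Lambda(0,S)\bar M}m}.\tag5$$

*Proof.* Put $f_t=Q^n_{S-t}f\in[0,1]$ and $\Gamma f=L(f^2)-2fLf$. Group replacements contribute to $d\langle M\rangle_t/dt$ at most
$$\hat Z_t^2\,bm^{-3}\sum_{i,j}(f_t(K_i)-f_t(K_j))^2\le 2b\hat Z_tM_t/m.$$
Adding the within-group jumps gives
$$d\langle M\rangle_t\le m^{-1}\hat Z_t\,[\gamma_t(\Gamma f_t)+2bM_t]\,dt .$$
Since $(\partial_t+L-\lambda y)(f_t^2)=\Gamma f_t+\lambda yf_t^2\ge\Gamma f_t$, we have
$$\mathbb E\int_0^S\gamma_t(\Gamma f_t)\,dt\le\mathbb E\gamma_S(f^2)\le\bar M .$$

For $H>0$, let $\tau=S\wedge\inf\{t\ge R:\hat Z_R+2b\int_R^t\hat Z_v\,dv>H\}$. Markov's inequality gives $\mathbb P(\tau<S)\le\Lambda(R,S)/H$. Since $\hat Z$ is nonincreasing, $\hat Z_t\le H$ on $[R,\tau)$. By the martingale property,
$$\mathbb E\int_R^\tau2b\hat Z_tM_t\,dt=\mathbb E\Big[M_S\int_R^\tau2b\hat Z_t\,dt\Big]\le H\bar M .$$
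Thus $\mathbb E(M_\tau-M_R)^2\le2H\bar M/m$. By Doob's inequality, the probability in (4) is at most $\Lambda(R,S)/H+2H\bar M/(m\delta^2)$. Optimising in $H$ gives (4).

Under independence, $\operatorname{Var}M_0\le\bar M/m$. Since $\Lambda(0,S)\ge1$, (5) follows from (4) and Markov's inequality, each used at level $\delta/2$. ∎

**Lemma 3.** Suppose the groups are initially independent and $e^{t_n}=o(n)$. Suppose that, for some $\theta>0$ and $\delta_n\to0$,
$$\frac{\Lambda(0,t)}{mZ_n(t)}\le\delta_ne^{-\theta(t_n-t)}\qquad(0\le t\le t_n+1).$$
Then $\sup_{t\le t_n}d(\eta_t,\Phi_tp)\to0$ in probability.

*Proof.* By a finite-net argument, it suffices to test against one $f\in C^1[0,1]$ with $0\le f\le1$. The jump rates of $L$ are $O(n)$ and the jumps have size $1/n$. Hence $\|Q^n_vf-f\|_\infty\le Cv$, and likewise with $1$ in place of $f$.

Fix a small $\delta>0$. For each $S\in\delta\mathbb N\cap(0,t_n+1]$, apply (5) to $f$ and to $1$ with tolerance $\delta Z_n(S)$. The failure probabilities are bounded by a geometric series with sum $O_\delta(\sqrt{\delta_n})$.

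Outside these failures, for $t\in[S-\delta,S]$, the ratio of the two martingales at time $t$ equals both $\eta_t(f)+O(\delta)$ and $p(Q_S^nf)/p(Q^n_S1)+O(\delta)$. By Lemma 1(ii), the last fraction is $\Phi_Sp(f)+o(1)$, uniformly in $S$. By (1), $\Phi_Sp(f)=\Phi_tp(f)+O(\delta)$. Let $n\to\infty$ and then $\delta\to0$. ∎

**Proof of Theorem 1.** For $v\le t$ we have $Z_n(v)\le e^{\lambda(t-v)}Z_n(t)$. Therefore
$$\frac{\Lambda(0,t)}{mZ_n(t)}\le\Big(1+\frac{2b}\lambda\Big)\frac{e^{\lambda t}}m.$$
If $e^{t_n}=o(\min(m^{1/\lambda},n))$, Lemma 3 applies to every sequence of initial laws. This proves sufficiency.

If the condition fails, then along a subsequence one of the following two cases occurs.

*Case 1: $e^{\lambda t_n}\ge\delta m$ for a fixed $\delta>0$.* Take i.i.d. groups with law $p=m^{-1}\delta_C+(1-m^{-1})\delta_D$. Then $\eta\equiv\delta_D$ with probability tending to $1/e$, whereas $\Phi_{t_n}p\{0\}\ge\delta/(1+\delta)$.

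*Case 2: $t_n\ge S:=\log n+u$ for a fixed $u$.* Start every group with one defector. Then $\Phi_Sp\to\delta_{y_0}$, where $y_0=e^u/(1+e^u)$. With $f(y)=|y-y_0|$, Lemma 1(iii) gives
$$\mathbb E\,d(\eta_S,\delta_{y_0})=\mathbb E\eta_S(f)\ge\mathbb E\gamma_S(f)\to\mathbb E\psi_f(e^u\zeta_1)\ge qy_0>0 .\qquad∎$$

## 5. Regular variation

We use two facts from [13, Theorems 1.4.1 and 1.5.6].

* *Characterisation theorem.* A positive measurable function $U$ is regularly varying at $0$ if $U(zy)/U(y)$ has a finite positive limit as $y\downarrow0$ for all $z$ in a set of positive measure.
* *Potter's bounds.* Let the distribution function $F$ be in $RV_\alpha$, and let $\alpha''<\alpha<\alpha'$. For $0<y\le1$ and $z\ge1$,
$$F(zy)\le Cz^{\alpha'}F(y),\qquad\text{and}\qquad F(zy)\ge C^{-1}z^{\alpha''}F(y)\ \text{ if }zy\le1 .\tag6$$

**Proof of Theorem 2.** Let $F\in RV_\alpha$ and $Y\sim\mu_0$. The measures $\operatorname{Law}(e^tY)/F(e^{-t})$ converge vaguely on $[0,\infty)$ to $\nu=\alpha z^{\alpha-1}dz$, or to $\nu=\delta_0$ if $\alpha=0$. Also $Q_tf(e^{-t}z)\to\psi_f(z)$ locally uniformly, with the bound $C(1+z)^{-\lambda}$ for $t\ge1$.

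If $\alpha<\lambda$, then (6) controls the tails, and
$$\mu_0(Q_tf)=F(e^{-t})\,(\nu(\psi_f)+o(1)).\tag7$$
Substituting $y=z/(1+z)$ shows that $\mu_t\to\mathsf B_\alpha$, or $\mu_t\to\delta_C$ if $\alpha=0$.

If $\alpha\ge\lambda$, then $\nu(\psi_1)=\infty$, so $Z(t)/F(e^{-t})\to\infty$. For $y<1$ it follows that $\mu_t[0,y]\le F(e^{-t}y/(1-y))/Z(t)\to0$. Thus $\mu_t\to\delta_D$.

Conversely, suppose $\mu_t\to\mu_\infty\ne\delta_D$. Put $U_t(z)=\int_{[0,z/(1+z)]}(1-y)^{-\lambda}\mu_t(dy)$. Since $1-\phi_t(y)=(1-y)/g_t(y)$,
$$U_t(z)=U_0(ze^{-t})/Z(t).$$
The left side tends to $U_\infty(z)\in(0,\infty)$ for all large $z$ outside a countable set. Taking ratios and applying the characterisation theorem shows that $U_0$ is regularly varying. Hence so is $F(y)\sim U_0(y/(1-y))$, with index at least $0$ by monotonicity. The first part of the proof then identifies $\mu_\infty$. This proves the list of possible limits and the first two equivalences.

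Finally, $\frac d{dt}\log(e^{\lambda t}Z(t))=\lambda\mu_t(x)$, and $\mu_t(x)$ is nonnegative and Lipschitz in $t$. So $\mu_t(x)\to0$ if and only if $e^{\lambda t}Z(t)$ is slowly varying as a function of $e^{-t}$. Since $e^{\lambda t}Z(t)\sim\int(e^{-t}+y)^{-\lambda}\mu_0(dy)$, the last equivalence follows. ∎

**Consequences of (A).** For large $n$,
$$p_n[0,y]\le CF(y)\qquad(1/n\le y\le1).$$
Indeed, any sequence $y_n$ has a subsequence on which $ny_n$ is bounded, or $y_n$ is bounded below, or condition 2 applies. In each case the ratio stays bounded.

Let $\epsilon_n\to0$ with $n\epsilon_n\ge1$, and put $\nu_n=\operatorname{Law}(K/(n\epsilon_n))/F(\epsilon_n)$. By (A) and (6), for every $\alpha'>\alpha$,
$$\nu_n[0,z]\le Cz^{\alpha'}\ \ (z\ge1),\qquad \nu_n\to\begin{cases}\alpha z^{\alpha-1}dz,&n\epsilon_n\to\infty,\\ \sum_k\pi_k\delta_k,&n\epsilon_n=1,\end{cases}\quad\text{vaguely.}\tag8$$
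Consequently, for $0<\rho<1$ and $0<\theta<\alpha$,
$$\mathbb E\rho^K\le CF(1/n),\qquad\lim_{J\to\infty}\limsup_n\frac{\mathbb E[\rho^K;K>J]}{F(1/n)}=0,\qquad\mathbb E[(n/K)^\theta;K\ge1]\le C.\tag9$$

We also get $\sum_{j\le k}\pi_j\le Ck^{\alpha'}$ for $k\ge1$. On the other hand $\sum_k\pi_k=\infty$, since otherwise condition 2 would fail at $y_n=k_n/n$ for $k_n\to\infty$ slowly enough.

When $c=0$, regular variation gives $mF(\varepsilon)\to1$ and $n\varepsilon\to\infty$. So in all cases $T\le\log n$ for large $n$, and $mF(\varepsilon)$ is bounded below.

**Proof of sufficiency in Theorem 3(a).** Suppose $T-t_n\to\infty$. We claim that, for continuous $f$,
$$p_n(Q_tf)=\mu_0(Q_tf)+o(Z(t))\qquad\text{uniformly in }t\le t_n+1.$$
Along bounded sequences of times this follows from $p_n\to\mu_0$. Along sequences $t\to\infty$, (8) with $\epsilon_n=e^{-t}$ shows that (7) also holds with $p_n$ in place of $\mu_0$. This proves the claim.

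It follows that $\sup_{t\le t_n}d(\Phi_tp_n,\mu_t)\to0$. With Lemma 1(ii), it also follows that $Z_n(t)\asymp F(e^{-t})$ on $[0,t_n+1]$. By (6), on this interval $\Lambda(0,t)\le C$ and $mZ_n(t)\ge C^{-1}e^{\alpha(T-t)/2}$. Lemma 3 completes the proof. ∎

## 6. The limiting branching process

Assume (A). By Theorem 2, $-Z'(t)/Z(t)=\lambda\mu_t(y)\to\min(\alpha,\lambda)$. Hence
$$\sup_t\frac1{Z(t)}\int_t^\infty Z(v)\,dv<\infty.\tag{10}$$
The martingale $Z(t)\mathcal N_t$ has variance at most $2b\int_0^\infty Z$. It therefore converges to $W$ almost surely and in $L^2$.

By Kendall's formula [14], $\mathbb P(\mathcal N_t>0)=(Z(t)+b\int_0^tZ)^{-1}$, and $\mathcal N_t$ is geometric conditionally on being positive. Therefore
$$\mathbb P(W>0)=\Big(b\int_0^\infty Z\Big)^{-1},$$
and $W$ is exponential conditionally on being positive. For $\mu_0=\mathsf B_\alpha$ this probability is $\alpha/b$. For the descendants of a particle alive at time $t$, the corresponding probability is $Z(t)/(b\int_t^\infty Z)$. By (10), this is bounded below uniformly in $t$.

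For bounded Borel $\psi$, the process $\psi^t(N(t))$ is a martingale. The genealogy does not depend on the types, so $X_t(\psi)$ is also a martingale. It is dominated by $\|\psi\|_\infty Z(t)\mathcal N_t$.

Using a countable dense subset of $C[0,\infty]$, we obtain an almost sure weak limit $\Xi_k$ of $X_t$. The identity $\mathbb E[\Xi_k(\psi)\mid\mathcal F_t]=X_t(\psi)$ extends from continuous to bounded Borel $\psi$ by a monotone class argument. Thus $\mathbb E\Xi_k=\operatorname{Law}(\zeta_k)$, and $X_t(\psi)\to\Xi_k(\psi)$ almost surely and in $L^1$ for each bounded Borel $\psi$. In particular,
$$\Xi_k\{0\}=\lim_tZ(t)\sum_iq^{\kappa_i(t)},\qquad\mathbb E\,\Xi_k\{0\}=q^k.\tag{11}$$

We need a Lyapunov function. For every $\beta>0$ there is an integer $\ell\ge2$ such that
$$\omega(k)=\max(k-\ell,1)^{-\beta}\quad\text{satisfies}\quad\mathcal L\omega(k)\le-\beta\omega(k)\quad\text{for }k\ge2\ell.\tag{12}$$
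To see this, put $j=k-\ell$. For $\ell$ large and $j\ge2$, Taylor's formula bounds the bracket in $\mathcal L\omega$ above by $-\beta j^{-\beta-1}(1-\ell/(2j))$. Multiply by $k=j(1+\ell/j)$, and note that $(1+\ell/j)(1-\ell/(2j))\ge1$ for $j\ge\ell$.

**Lemma 4.** Let $\beta=\alpha+\lambda$, $0<\rho<1$, and $I_k=\int z^{-\beta}\,\Xi_k(dz)\in[0,\infty]$.

(i) Almost surely on $\{\Xi_k\{0\}=0\}$, we have $I_k<\infty$ and $\sum_i\rho^{\kappa_i(t)}\to0$.

(ii) $\mathbb P(\Xi_k\{0\}>0)\le\mathbb E\min(1,I_k)\le C(1+k)^{-\beta}$.

*Proof.* Put $V_t=Z(t)e^{\beta t}\sum_i\omega(\kappa_i(t))$, and note that $Z(t)e^{\beta t}\ge1$. For an integer $j\ge0$, let $\sigma_j$ be the first time $t\ge j$ at which some type is at most $2\ell$. The factor $Z(t)$ cancels the mean growth of the family. So by (12), $(V_{t\wedge\sigma_j})_{t\ge j}$ is a nonnegative supermartingale.

Take $\psi(z)=\max(z,\delta)^{-\beta}$. When $e^{-t}\le\delta$, Lemma 1(i) gives $\psi^t\le Ce^{\beta t}\omega$, with $C$ independent of $\delta$. Thus $X_t(\psi)\le CV_t$. Letting $t\to\infty$ and then $\delta\to0$ gives
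$$I_k\le C\liminf_tV_t.\tag{13}$$

(i) Fix $J$, and suppose that some particle has type at most $J$ at time $t$. With probability bounded below uniformly in $t$, it has a descendant of type $0$ at time $t+1$. All descendants of that particle have type $0$. By (11) and the uniform survival bound above, $\mathbb P(\Xi_k\{0\}>0\mid\mathcal F_t)\ge\delta_J$ at such times, for some $\delta_J>0$.

By Lévy's zero–one law, $\min_i\kappa_i(t)\to\infty$ almost surely on $\{\Xi_k\{0\}=0\}$, with the convention $\min\emptyset=\infty$. On this event $\sigma_j=\infty$ for some $j$, so $V$ is bounded. Then $I_k<\infty$ by (13). Also $\sum_i\rho^{\kappa_i(t)}\to0$, because $\rho^j/\omega(j)\to0$ as $j\to\infty$.

(ii) The first inequality holds because an atom at $0$ makes $I_k$ infinite. For the second we may assume $k>2\ell$. Then $\mathbb P(\sigma_0<\infty)\le\omega(k)/\omega(2\ell)$. By (13) and Fatou's lemma, $\mathbb E[I_k;\sigma_0=\infty]\le C\omega(k)$. ∎

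Lemma 4(ii), (11) and the bounds on $\pi$ give $0<\Theta<\infty$. From the definition of $\Xi$, in all three regimes,
$$\mathbb P(\Xi\{0\}>0)=1-e^{-c\Theta}.\tag{14}$$

Suppose $\alpha<\lambda$. Lemma 1(i) gives $\mathbb E(1+\zeta_k)^{-\lambda}\le C(1+k)^{-\lambda}$, so $\mathbb E\,\Xi(\psi_1)<\infty$ in each regime. Also $\Xi\ne0$ almost surely: for $c<\infty$ there are infinitely many families, and each has positive mass with the same positive probability. Hence $\xi_u$ is well defined and continuous in $u$.

## 7. The critical window

Put $m_*=m$ if $c<\infty$, and $m_*=1/F(1/n)$ if $c=\infty$. In every case $m_*F(\varepsilon)$ has a finite positive limit.

**Proposition 5.** Assume (A).

(a) Let $\alpha<\lambda$ and $S=T+u$. Then $m_*\gamma_S(f)\Rightarrow\int\psi_f(e^uz)\,\Xi(dz)$, jointly for any finite set of continuous $f$.

(b) Let $c>0$ and $S=(\log n)^2$, with $\alpha$ arbitrary. Then $m_*\gamma_S\{0\}\Rightarrow\Xi\{0\}$, and $m_*\gamma_S(0,1]\to0$ in probability.

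*Proof.* We begin with the last assertion. The quantity $Q^n_S1_{(0,1]}(k/n)$ vanishes for $k=0$. By Lemma 1, it tends to zero for each fixed $k$ and is at most $2^\lambda(ne^{-S})^\lambda+e^{-c_0k}$. Since $(ne^{-S})^\lambda=o(F(1/n))$, (9) gives $m_*\mathbb E\gamma_S(0,1]\to0$.

We prove the other two assertions together. In (a), assume $0\le f\le1$ and put $\psi(z)=\psi_f(e^uz)$. In (b), put $f=1_{\{0\}}$ and $\psi=1_{\{0\}}$. We must show that $m_*M_S\Rightarrow\Xi(\psi)$. Every step below applies jointly to finitely many $f$.

*Step 1: first moments.* In (a), Lemma 1(i) and $n\varepsilon\ge1$ give $Q_S^nf(k/n)\le C(1+k/(n\varepsilon))^{-\lambda}$. In (b), $Q^n_Sf(k/n)\le q^k$. By (8) and (9),
$$m_*\bar M\le C,\qquad\lim_{J\to\infty}\limsup_n\,m_*\mathbb E[Q^n_Sf(K/n);K>Jn\varepsilon]=0.\tag{15}$$

Fix $0<\theta<\min(\alpha,\lambda)$. Since $g_t(y)\ge\max(1,ye^t)$, we have $g_t(y)^{-\lambda}\le(ye^t)^{-\theta}$. Lemma 1(i) and (9) then give $Z_n(t)\le Ce^{-\theta t}+CF(1/n)$. As $SF(1/n)\to0$,
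$$\limsup_n\Lambda(R,S)\le Ce^{-\theta R}.\tag{16}$$

*Step 2: the case $c=\infty$.* By Lemma 1(iii) and (15), $m_*\bar M\to\sum_k\pi_k\mathbb E\psi(\zeta_k)=\Xi(\psi)$. By (5) and (16),
$$\mathbb P(m_*|M_S-\bar M|\ge\delta)\le C\delta^{-1}\sqrt{m_*/m}\to0 .$$
This settles the case $c=\infty$. From now on $c<\infty$, so $m_*=m$.

*Step 3: reduction to finitely many families and bounded time.* By (4), (15) and (16),
$$\limsup_n\mathbb P(m|M_S-M_R|\ge\delta)\le C\delta^{-1}e^{-\theta R/2}.\tag{17}$$
Mark the initial groups with $K_i(0)\le Jn\varepsilon$, and let marks be inherited. By the martingale property with marks, the expected contribution of unmarked groups to $mM_R$ is the truncated expectation in (15). It remains to find, for fixed $J$ and $R$, the limit of
$$\Sigma^n_{J,R}=\hat Z_R\sum_{i\text{ marked at time }R}Q^n_{S-R}f(K_i(R)/n).$$

*Step 4: coupling.* By (8) and the Poisson limit theorem, the values $K_i(0)/(n\varepsilon)$ of the marked ancestors converge to a Poisson process on $[0,J]$. Its intensity is $\alpha z^{\alpha-1}dz$ if $c=0$, and $c\sum_k\pi_k\delta_k$ otherwise.

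Start an auxiliary process from the same ancestors. Its particles split at rate $b$, die at rate $b-\lambda\mu_t(y)$, and move with generator $L$. For comparison, suppose the true system has $j$ marked groups. Then:

* marked group $i$ replaces an unmarked group at rate $(b-\lambda y_i)(1-j/m)$;
* it is replaced by an unmarked group at a rate within $bj/m$ of $b-\lambda\eta_t(y)$;
* replacements among marked groups occur at total rate at most $bj^2/m$.

Use the same within-group jumps in both processes, and perform corresponding births and deaths together at the smaller of their two rates. The marked groups and the auxiliary process then separate at rate at most
$$\lambda\sum_iy_i+\lambda j\,|\eta_t(y)-\mu_t(y)|+3bj^2/m,\tag{18}$$
where $j$ and the $y_i$ can be read from the auxiliary process.

The total number of auxiliary particles up to time $R$ is tight. By (2), $\sup_{t\le R}y_t=O_{\mathbb P}(\varepsilon)$ along each of their lines of descent. By Theorem 1, $\eta_t(y)\to\mu_t(y)$ uniformly on $[0,R]$ in probability. So the integral of (18) over $[0,R]$ tends to zero in probability.

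For any $\delta>0$, the probability of separation by time $R$ is at most $\delta$ plus the probability that this integral exceeds $\delta$. Hence the two processes agree on $[0,R]$ with probability tending to one. We also have $\hat Z_R\to Z(R)$ in probability.

*Step 5: identification of the limit.* Suppose $0<c<\infty$. The rates of $L$ converge to those of the nonexplosive generator $\mathcal L$. So the auxiliary process converges on $[0,R]$ to the typed families of Section 2. By Lemma 1(iii), $Q^n_{S-R}f(k/n)\to\psi^R(k)$ for each $k$. Hence
$$\Sigma_{J,R}^n\Rightarrow\sum_{\text{ancestors }j\text{ of type}\le J}X_R^{(j)}(\psi).$$

Suppose $c=0$. An ancestor with $K/(n\varepsilon)\to z_j>0$ has $K\to\infty$. By (2), each of its auxiliary descendants satisfies $K_i(R)/(n\varepsilon)\to z_je^R$ in probability. Since $e^S=o(n)$, Lemma 1(ii) gives
$$\Sigma^n_{J,R}\Rightarrow\sum_{z_j\le J}Z(R)\mathcal N^{(j)}_R\psi(z_j).$$

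In both cases the right side tends to $\Xi(\psi)$ in $L^1$ as $R\to\infty$ and then $J\to\infty$. By (15) and (17), the difference $mM_S-\Sigma^n_{J,R}$ is negligible in probability in the same iterated limit. Therefore $mM_S\Rightarrow\Xi(\psi)$. ∎

**Proof of Theorem 3(b).** Since $\eta_S(f)=\gamma_S(f)/\gamma_S(1)$, Proposition 5(a) gives $\eta_{T+u}\Rightarrow\xi_u$ for each $u$. Apply the Markov property at time $T+u$, together with Theorem 1 for deterministic initial configurations. For each fixed $H$,
$$\sup_{0\le v\le H}d(\eta_{T+u+v},\Phi_v\eta_{T+u})\to0\quad\text{in probability.}$$
The map $(v,\mu)\mapsto\Phi_v\mu$ is continuous. Moreover $\psi_{Q_vf}(z)=\psi_f(e^vz)$, so $\Phi_v\xi_u=\xi_{u+v}$. This gives convergence of the processes. ∎

**Proof of necessity in Theorem 3(a).** If $T-t_n\not\to\infty$, then $t_n\ge T+u$ along a subsequence, for some fixed $u$. We have $\mu_{T+u}\to\mathsf B_\alpha$ and $\eta_{T+u}\Rightarrow\xi_u$. If $c=0$, then $\xi_u$ is purely atomic. If $c>0$, it has an atom at $0$ with positive probability, by (14). So $d(\eta_{T+u},\mu_{T+u})$ does not tend to zero in probability. ∎

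**Proof of Theorem 3(c).** By dominated convergence, $\int\psi_f(e^uz)\,\Xi(dz)\to f(0)\,\Xi\{0\}$. This settles the case $\Xi\{0\}>0$.

We claim that $\int z^{-\lambda}\Xi(dz)<\infty$ almost surely on $\{\Xi\{0\}=0\}$. Since $\Xi(\psi_1)<\infty$, only the integral over $z\le1$ is in question. For $c=0$ it is a finite sum. For $0<c<\infty$, Lemma 4(ii) shows that $\sum_j\min(1,I^{(j)})<\infty$, where $j$ runs over the families. By Lemma 4(i) each $I^{(j)}$ is finite on $\{\Xi\{0\}=0\}$. Hence $\sum_jI^{(j)}<\infty$ there, which proves the claim.

Dominated convergence now gives $e^{\lambda u}\int\psi_f(e^uz)\,\Xi(dz)\to f(1)\int z^{-\lambda}\Xi(dz)$. Thus $\xi_u\to\delta_D$. ∎

**Proof of the Corollary.** Every subsequence has a further subsequence satisfying (A). Along it, $T=\log\min(m^{1/\alpha},n)+O(1)$ and $\mu_t\equiv\mathsf B_\alpha$. The exit time minus $T$ is tight from below by Theorem 3(a). It is tight from above by Theorem 3(b) and (c). ∎

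## 8. Fixation

**Lemma 6.** For $\rho\in(q,1)$ there is $k_0$, independent of $m$ and $n$, with the following property. Take any configuration, any set $\mathcal S$ of groups, and any $k_1\ge k_0$. The probability that a member of $\mathcal S$, or one of its descendants, ever has at most $k_1$ defectors is at most $\rho^{-k_1}\sum_{i\in\mathcal S}\rho^{K_i}$.

*Proof.* Mark $\mathcal S$, and let $f=\rho^k1_{\rm marked}$. Then $Lf=-c_1kxf$, where $c_1=(1-\rho)(1+a-a/\rho)>0$. By (3), the drift of $\eta_t(f)$ is at most $\eta_t((\lambda-c_1k)xf)$.

Take $k_0\ge\lambda/c_1$. Then $m\eta_t(f)$, stopped when the event first occurs, is a nonnegative supermartingale. At that time its value is at least $\rho^{k_1}$. Optional stopping gives the bound. ∎

In particular, for i.i.d. initial groups,
$$P_{\rm fix}\le C_\rho\,m\,\mathbb E\rho^K.\tag{19}$$

**Proof of Theorem 4.** If $c=0$, then (19) and (9) give $P_{\rm fix}\to0$.

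*Lower bound for $c>0$.* By (3), $\eta_t\{0\}$ is a bounded submartingale. Hence $P_{\rm fix}\ge\mathbb E\eta_S\{0\}$ for every $S$. Take $S=(\log n)^2$ and write
$$\eta_S\{0\}=\frac{\gamma_S\{0\}}{\gamma_S\{0\}+\gamma_S(0,1]}.$$
Proposition 5(b) and (14) give $\liminf P_{\rm fix}\ge\mathbb P(\Xi\{0\}>0)=1-e^{-c\Theta}$. This settles the case $c=\infty$.

*Upper bound for $0<c<\infty$.* Mark the initial groups with $K\le J$. Apply Lemma 6 to the unmarked groups at time $0$, and to the marked groups at time $R$. This gives
$$P_{\rm fix}\le Cm\,\mathbb E[\rho^K;K>J]+\mathbb E\min\Big(1,\,C\sum_{i\text{ marked}}\rho^{K_i(R)}\Big).$$
By Steps 4 and 5 of Proposition 5, the last term converges to the same expression for the finitely many limiting families with ancestors of type at most $J$. By Lemma 4(i), the upper limit of that expression as $R\to\infty$ is at most $\mathbb P(\Xi\{0\}>0)$. Letting $J\to\infty$ and using (9) gives $\limsup P_{\rm fix}\le1-e^{-c\Theta}$.

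*Uniformity in time.* Let $\alpha>\lambda$, so that $\mu_t\to\delta_D$. If $c>0$, uniform convergence fails because $\lim P_{\rm fix}>0$.

Let $c=0$. Choose $\beta\in(\lambda,\alpha)$, take $\omega$ and $\ell$ from (12), and put $\chi=\omega/\omega(n)\ge1$. For $2\ell\le k\le n$ we have $\chi=(1-x')^{-\beta}$, where $x'=(n-k)/(n-\ell)\in[x,2x]$. Hence, in this range,
$$\beta x\le\chi-1\le Cx\chi,\qquad L\chi\le-\beta x\chi .$$

Let $\sigma$ be the first time some group has at most $\max(2\ell,k_0)$ defectors. By Lemma 6 and (9), $\mathbb P(\sigma<\infty)\to0$. Before $\sigma$, (3) bounds the drift of $\eta_t(\chi-1)$ by
$$-(\beta-\lambda)\eta_t(x\chi)\le-\theta\,\eta_t(\chi-1)$$
for a constant $\theta>0$. So $e^{\theta t}\eta_t(\chi-1)$, stopped at $\sigma$, is a nonnegative supermartingale. By (9), $\mathbb E[\eta_0(\chi);\sigma>0]\le C$.

Since $d(\eta_t,\delta_D)=\eta_t(x)$, the maximal inequality shows that $\sup_{t\ge0}e^{\theta t}d(\eta_t,\delta_D)$ is tight. Together with Theorem 1 on bounded intervals and $\mu_t\to\delta_D$, this gives uniform convergence on $[0,\infty)$. ∎

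**Proof of Theorem 5.** By (19), $P_{\rm fix}\le C_\rho\,m\rho^{ny_*}$. Taking $\rho$ close to $q$ proves the first assertion.

For the second, put
$$h_k=\frac{q^k-q^n}{1-q^n},\qquad\theta=\frac\lambda{bn+\lambda},\qquad v_k=1-\theta h_k,\qquad b_k=b-\frac{\lambda k}n .$$
Then $Lv=0$ and $v_k$ is increasing in $k$. Also
$$b_{k+1}v_{k+1}-b_kv_k\le b\theta-\tfrac\lambda n(1-\theta)=0,$$
so $b_kv_k$ is nonincreasing.

Consider $\Pi=\prod_iv_{K_i}$. Within-group jumps contribute nothing to its drift. An unordered pair of groups in states $k$ and $j$ contributes
$$\frac{\Pi}{m}\cdot\frac{(v_k-v_j)(b_kv_k-b_jv_j)}{v_kv_j}\le0 .$$
So $\Pi$ is a nonnegative supermartingale, and it equals $1$ at $\delta_D$. Therefore
$$1-P_{\rm fix}\le\mathbb E\exp\Big(-\theta\sum_ih_{K_i(0)}\Big).$$

Fix $\delta>0$ with $y_*+\delta<1$. With probability tending to one, at least $mF(y_*+\delta)/2$ groups have $Y_i\le y_*+\delta$, and $F(y_*+\delta)>0$. Since $h_k\ge(1-q)q^k$ for $k<n$, on this event
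$$\theta\sum_ih_{K_i(0)}\ge\frac{m\,q^{n(y_*+\delta)}}{C_\delta\,n}.$$
If $\liminf n^{-1}\log m>y_*\log(1+s)$, the right side tends to infinity for small $\delta$. Hence $P_{\rm fix}\to1$. ∎

## References

1. S. Luo, A unifying framework reveals key properties of multilevel selection, *J. Theor. Biol.* 341 (2014), 41–52.
2. S. Luo and J. C. Mattingly, Scaling limits of a model for selection at two scales, *Nonlinearity* 30 (2017); arXiv:1507.00397. Numbering follows the 2015 arXiv version.
3. D. B. Cooney, The replicator dynamics for multilevel selection in evolutionary games, arXiv:1810.12777.
4. D. B. Cooney and Y. Mori, Long-time behavior of a PDE replicator equation for multilevel selection in group-structured populations, arXiv:2104.00392.
5. B. Cloez and J. Corujo, Uniform in time propagation of chaos for a Moran model, arXiv:2107.10794.
6. A. Velleret, Two level natural selection with a quasi-stationarity approach, arXiv:1903.10161.
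7. A. Traulsen and M. A. Nowak, Evolution of cooperation by multilevel selection, *Proc. Natl. Acad. Sci. USA* 103 (2006).
8. B. McLoone, W.-T. L. Fan, A. Pham, R. Smead and L. Loewe, Stochasticity, selection, and the evolution of cooperation in a two-level Moran model of the snowdrift game, *Complexity* (2018).
9. P. Del Moral and L. Miclo, A Moran particle system approximation of Feynman–Kac formulae, *Stochastic Process. Appl.* 86 (2000).
10. F. Ball and P. Donnelly, Strong approximations for epidemic models, *Stochastic Process. Appl.* 55 (1995).
11. A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner, Escape from the boundary in Markov population processes, *Adv. Appl. Probab.* 47 (2015).
12. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
13. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
14. D. G. Kendall, On the generalized "birth-and-death" process, *Ann. Math. Statist.* 19 (1948), 1–15.
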